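\documentclass{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}
\def\bs{\backslash}
\def\eps{\varepsilon}
\def\Ecal{{\mathcal E}}
\def\Hcal{{\mathcal H}}
\def\Ical{{\mathcal I}}
\def\Qcal{{\mathcal Q}}
\def\s{{\rm s}}
\newcommand\im{\operatorname{Im}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SU{\operatorname{SU}}
\newcommand\U{\operatorname{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Invariants of plane quartics and the periods of two cycles}
\author{Claude}
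\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a direct proof of Looijenga's theorem that the invariants of ternary
quartics are the automorphic forms on a complex $6$-ball with poles along the
hyperelliptic arrangement, including its description of the boundary. The proof
rests on the periods of a sphere and a torus.
\end{abstract}
\maketitle

\section{Motivation and goal}
Why is an invariant of plane cubics a modular form? Since a smooth cubic form is
determined up to $\SL(3,\CC)$ by its lattice of periods, an invariant is a
homogeneous function of lattices, and the issue is its growth at the cusp. This
can be read off from the triangle $Z_0Z_1Z_2$. When a cubic form tends to it,
the covolume of the lattice tends to infinity, whereas the period over a circle
in one of the sides has a finite nonzero limit. An invariant is continuous at
the triangle, and so it stays bounded if that period is normalized to be $1$.

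The purpose of this note is to prove Looijenga's theorem on plane quartics
\cite{looij} in the same way. That theorem (Theorem \ref{thm:main} below) says
that the period map identifies the stable quartics with the complement of the
hyperelliptic arrangement in a ball quotient, their invariants with automorphic
forms whose pole order along the arrangement is at most their degree, and the
GIT quotient with an explicit stratified extension of the arrangement
complement. A normalization in the printed statement needs care; see Remark
\ref{rem:mu4}.

The proof in \cite{looij} starts from the work of Kond\=o \cite{kondo}. It uses
the Torelli theorem, the surjectivity of the period map for K3 surfaces, the
theory of their projective models and a good deal of lattice theory, and it
then invokes the compactification theory of \cite{looij1}. Of these we keep the
Torelli theorem. The others are replaced by the following observation. When $F$
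tends to a strictly semistable quartic with closed orbit, the volume of the
surface $F=1$ tends to infinity, while one period has a finite nonzero limit:
that of a sphere for the double conic, and that of a torus otherwise. This
gives a single limit formula (Proposition \ref{prop:limit}), from which we read
off the image of the period map, the order of the poles, and the facts that the
hyperelliptic hyperplanes are disjoint and form one orbit. The isomorphism of
algebras follows without any compactification. The boundary is then handled by
Zariski's main theorem.

The closest earlier work is that of Looijenga and Swierstra \cite{ls}. The idea
of finding the image of a period map by playing off bounded periods against
infinite volume is theirs, and quartic curves are among their examples; our
Corollary \ref{cor:image} is an elementary rendering of their method. To
identify the compactification they appeal to the theory of \cite{looij1}. What
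I add is that the \emph{value} of the limit supplies the polar behavior of the
invariants and the geometry of the arrangement, so that this theory is not
needed. The boundary behavior of the period map was also studied, by means of
Borel's extension theorem, by Artebani \cite{art}.

\section{The period map of a quartic}
The objects in this section are those of \cite{kondo} and \cite{looij}.

\subsection*{Closed orbits}
Let $\Qcal$ be the space of quartic forms on $W=\CC^3$, and let
$\Qcal^\circ\subset\Qcal^\s$ be the sets of smooth and of stable forms. Put
$X:=\SL(W)\bs\bs\Qcal=\spec\CC[\Qcal]^{\SL(W)}$. This is a normal variety of
dimension $7$, in which $X^\s:=\SL(W)\bs\Qcal^\s$ is open. We write $[F]$ for
the image of $F$ in $X$ and let $\CC^\times$ act on $X$ by
$\det(g)*[F]:=[F\circ g^{-1}]$, $g\in\GL(W)$. The degree of a homogeneous
invariant $J$ is a multiple $3k$ of $3$, and
$J(\lambda*x)=\lambda^{-4k}J(x)$.

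According to Mumford \cite{mumford}, a form is stable precisely when its curve
has only nodes and ordinary cusps, and the other nonzero forms with closed
orbit are the $\GL(W)$-transforms of
\[
K_t:=(Z_1Z_2-Z_0^2)(Z_1Z_2-tZ_0^2),\qquad t\in\CC .
\]
So $\Qcal-\Qcal^\s$ is a proper closed subset of the irreducible discriminant
and has codimension $\ge2$. We also use the theorem of Kempf and Ness
\cite{kn}: for an $\SU(3)$-invariant Hermitian norm on $\Qcal$, a form of
minimal norm in its $\SL(W)$-orbit has closed orbit.

\subsection*{The ball quotient}
For $F\in\Qcal$, let $S(F)\subset\PP(W\oplus\CC)$ be the surface $T^4=F$ and
$M(F)=\{F=1\}\subset W$ its affine part, which is smooth. Put
\[
\Omega:=Z_0\,dZ_1\wedge dZ_2+Z_1\,dZ_2\wedge dZ_0+Z_2\,dZ_0\wedge dZ_1 .
\]
On $M(F)$ we have $\Omega=4\,dZ_0\wedge dZ_1\wedge dZ_2/dF$. If $F$ is stable,
then $S(F)$ has only DuVal singularities, its minimal resolution $\tilde S(F)$
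is a K3 surface, and $\Omega$ extends to a nowhere zero $2$-form $\omega(F)$ on
$\tilde S(F)$.

For smooth $F$, the lattice $H^2(S(F),\ZZ)$ comes with the hyperplane class
$\eta$ and with the automorphism $x\mapsto x'$ induced by the scalar $i$ acting
on $W$. Fix a model $\Lambda$ for these data. A \emph{marking} is an isometry
$H^2(S(F),\ZZ)\cong\Lambda$ which respects them. Put
\[
\Lambda_-:=\{x\in\Lambda: x''=-x\},\qquad
V:=\{v\in\Lambda\otimes\CC: v'=-iv\},\qquad h(v):=v\cdot\bar v .
\]
A marking takes $\omega(F)$ to $V_+:=\{v\in V:h(v)>0\}$. Every nontrivial
element of $\mu_4$ has a curve of genus $3$ as its fixed point set and so has
trace $-6$ on $\Lambda$. Hence $\dim V=7$. As $\Lambda_-\perp\eta$, the
signature of $\Lambda_-$ is $(2,12)$ and that of $h$ is $(1,6)$. Let $\tilde\G$
be the automorphism group of our model and $\G$ its image in $\U(V)$, an
arithmetic group. We obtain the holomorphic period map
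$P:\Qcal^\circ\to\G\bs V_+$, which satisfies $P(F\circ g^{-1})=\det(g)P(F)$.

\begin{definition}
A hyperplane of $V$ is \emph{hyperelliptic} if it meets $V_+$ and is
perpendicular to some $\eps\in\Lambda$ with $\eps\cdot\eps=0$ and
$\eps\cdot\eta=2$. Let $\Hcal$ be the set of these and $V_\Hcal$ the complement
of their union in $V_+$. Let $A_d$ be the space of $\G$-invariant holomorphic
functions on $V_\Hcal$ that are homogeneous of degree $-d$ and meromorphic on
$V_+$ with poles of order $\le d$. Put $A^\G_\Hcal:=\oplus_dA_d$.
\end{definition}

Given $v\in V_+$, we may reverse the sign of the form on $\Lambda_-\otimes\RR$
on the orthogonal complement of the positive plane spanned by the real and
imaginary parts of $v$. The result is the positive definite form
\begin{equation}\label{eq:major}
\|x\|_v^2=4|v\cdot x|^2/h(v)-x\cdot x ,
\end{equation}
which depends continuously on $v$.

\subsection*{Injectivity}
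We need two standard facts about quartic surfaces with DuVal singularities. A
family of them admits a simultaneous minimal resolution, locally on the base
and after a finite surjective base change \cite{brieskorn}. And if an isometry
between the cohomology lattices of two such resolved surfaces matches their
hyperplane classes and given nonzero holomorphic $2$-forms, then there is a
projective equivalence of the surfaces which matches these $2$-forms. This is
the Torelli theorem \cite{pss}, \cite{br}, applied after composing with
reflections in exceptional curves.

\begin{proposition}\label{prop:torelli}
The period map extends to a $\CC^\times$-equivariant open embedding
$P:X^\s\to\G\bs V_+$, whose image lies in $\G\bs V_\Hcal$.
\end{proposition}
\begin{proof}
Given $F\in\Qcal^\s$, take a simultaneous resolution over an irreducible germ
$B$ which is finite over $(\Qcal,F)$. The preimage of $\Qcal^\circ$ in $B$ is
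connected and dense. So a marking of one fiber yields a holomorphic map
$B\to V_+$ which lifts $P$. By Riemann's extension theorem, $P$ extends across
$F$. Moreover, each $v\in P(F)$ is the image of $\omega(F)$ under an isometry
$H^2(\tilde S(F),\ZZ)\cong\Lambda$ which respects $\eta$. If $v$ were
perpendicular to an $\eps$ as above, then by Riemann--Roch $\eps$ would be the
class of a moving divisor of degree $2$. The surface $S(F)$ would then be
covered by lines or conics, but a K3 surface is not uniruled.

Suppose that $P(F_1)=P(F_2)$ and put $G_j:=T^4-F_j$. The Torelli theorem gives
$g\in\GL(W\oplus\CC)$ with $G_2\circ g=G_1$ and $g^*\omega(F_2)=\omega(F_1)$.
As $\omega(F_j)$ is the residue of a fixed $3$-form divided by $G_j$, we have
$\det g=1$. We bring $g$ into $\SL(W)$ by a special case of Harrison's
cancellation theorem \cite{harrison}, which we prove.

Call a pair $(p,\ell)$ of a vector and a linear form a \emph{splitting} of
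$G=G_1$ if $\ell(p)=1$ and $\partial_pG=4\ell^3$. If $(r,m)$ is another
splitting, then computing $\partial_p\partial_rG$ in two ways gives
$\ell(r)\ell^2=m(p)m^2$. If $m=c\ell$, then $r=c^3p$, because $S(F_1)$ is not a
cone; so $c^4=1$ and the scalar $c^3$ takes one splitting to the other.
Otherwise $\ell(r)=m(p)=0$ and $G-\ell^4-m^4$ is killed by $\partial_p$ and
$\partial_r$. We then use the map $p\mapsto r$, $r\mapsto-p$ which is the
identity on $\ker\ell\cap\ker m$. So the stabilizer of $G$ in
$\SL(W\oplus\CC)$ is transitive on splittings. We may therefore assume that $g$
matches the evident splittings of $G_1$ and $G_2$, which means that
$g\in\SL(W)$.

Thus $P$ is an injective holomorphic map between normal spaces of the same pure
dimension, and such a map is an open embedding \cite{gr}.
\end{proof}

Let $U\subset V_\Hcal$ be the preimage of $P(X^\s)$ and let $\Psi:U\to X^\s$ be
the map defined by $P^{-1}$. The periods of smooth quartics form a dense subset
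$U^\circ$ of the open set $U$.

\section{Degenerating quartics}

\subsection*{A sphere and a torus}
All that we need to know about degenerations is in the following lemma.

\begin{lemma}\label{lemma:cycles}
Fix $t\in\CC$. If $F\in\Qcal^\circ$ tends to $K_t$, then
$\omega(F)\cdot\overline{\omega(F)}\to\infty$. Over the smooth forms in a ball
around $K_t$ there is a flat family of classes $x=x(F)\in H^2(S(F),\ZZ)$ with
$x''=-x$, such that $\omega(F)\cdot x$ tends to some $c_t\in\CC^\times$ and
\begin{enumerate}
\item[(i)] if $t\ne1$, then $x\cdot x=0$;
\item[(ii)] if $t=1$, then $x\cdot x=-2$ and $x+x'\equiv\eta\pmod 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\subset M(K_t)$ be open, relatively compact and $\mu_4$-invariant. For
$F$ close to $K_t$ we have $|F-1|<1$ on $N$. Then $r_F(z):=F(z)^{-1/4}z$ is an
open embedding $N\to M(F)$ which commutes with $\mu_4$ and with the projection
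to $\PP(W)$, and $r_F^*\Omega=F^{-3/4}\Omega$ tends uniformly to $\Omega$. So
it suffices to show that $M(K_t)$ has infinite volume for
$\Omega\wedge\bar\Omega$, and to find a suitable cycle on $M(K_t)$ to which we
apply $r_F$.

The map $(Z_0,Z_1,Z_2)\mapsto(Z_0,2Z_1,Z_2/2)$ preserves $K_t$ and $\Omega$. So
the disjoint nonempty open subsets $2^k<|Z_1|<2^{k+1}$ of $M(K_t)$ all have the
same volume, and the total volume is infinite.

(i) Put $y:=Z_1Z_2-\frac12(1+t)Z_0^2$. The part of $M(K_t)$ where $Z_1\ne0$ is
$E\times\CC^\times$, where $E$ is the affine curve of genus one
$y^2=1+\frac14(1-t)^2Z_0^4$. There $\Omega=2\,dZ_0/y\wedge dZ_1/Z_1$. Choose a
loop $\delta$ in $E$ on which $dZ_0/y$ has nonzero period and put
$\gamma:=\delta\times\{|Z_1|=1\}$. The cycle $\gamma-(-1)_*\gamma$ has period
$2\int_\gamma\Omega\ne0$. Its self-intersection is zero, as it can be moved
from $|Z_1|=1$ to $|Z_1|=2$.

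(ii) Choose a real form of $W$ on which $Z_1Z_2-Z_0^2$ is positive definite and
let $\Sigma\subset M(K_1)$ be its unit sphere. On $\Sigma$, the form $\Omega$
is a nonzero multiple of the area form, and $-1$ reverses the orientation.
Since $\Sigma$ is totally real, its self-intersection is minus its Euler
characteristic, that is, $-2$. Finally, $r_F(\Sigma\sqcup i\Sigma)$ is the full
preimage of $\RR\PP^2$ under $S(F)\to\PP(W)$, which is unramified there. A
nonreal line meets $\RR\PP^2$ transversally in one point, so that $\RR\PP^2$ is
homologous to a line modulo $2$. Hence $x+x'\equiv\eta$.
\end{proof}

Let $R\subset\Lambda_-$ be the set of images of the classes in (ii) under all
markings. The smooth forms in a ball form a connected set, and so $R$ is a
single $\tilde\G$-orbit. For $\alpha\in R$, let $H_\alpha\subset V$ be the
kernel of $\ell_\alpha(v):=v\cdot\alpha$. This hyperplane is hyperelliptic: it
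meets $V_+$ and is perpendicular to
\[
\eps:=\tfrac12(\eta+\alpha+\alpha')\in\Lambda ,
\]
where $\eta,\alpha,\alpha'$ are mutually perpendicular with squares $4,-2,-2$.
By \eqref{eq:major}, the $H_\alpha$ are locally finite on $V_+$. If
$H_\beta=H_\alpha$ with $\beta\in R$, then $\beta=a\alpha+b\alpha'$ with
$a^2+b^2=1$ and $2a,2b\in\ZZ$. So $\beta$ is $\pm\alpha$ or $\pm\alpha'$, and
$\ell_\beta^4=\ell_\alpha^4$.

\subsection*{The limit formula}
Put $\kappa:=c_1^{-1}*[K_1]\in X$. This point is represented by a double conic.

\begin{proposition}\label{prop:limit}
Let $v_n\in U^\circ$ converge to $v\in V_+-U$. Then there is an $\alpha\in R$
with $v\in H_\alpha$ such that, along a subsequence,
\[
\Psi\big(v_n/\ell_\alpha(v_n)\big)\to\kappa .
\]
\end{proposition}
\begin{proof}
We pass to subsequences freely. Represent $\Psi(v_n)$ by a form of minimal norm
in its (closed) orbit and rescale this to a form $F_n$ of norm $1$. The $F_n$
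converge to a form $F\neq0$ which is again minimal, and so has closed orbit.
After applying a fixed element of $\GL(W)$, we may assume that $F$ is stable or
equal to some $K_t$. We have $v_n=\lambda_nw_n$, where $\lambda_n\in\CC^\times$
and $w_n$ is the image of $\omega(F_n)$ under a marking.

If $F$ were stable, then $h(w_n)$ would have a positive limit, the $\lambda_n$
would converge to some $\lambda\in\CC^\times$, and $v\in\lambda P(F)\subset U$.
So $F=K_t$. By Lemma \ref{lemma:cycles}, $h(w_n)\to\infty$, and hence
$\lambda_n\to0$. Let $x_n\in\Lambda_-$ be the image of $x(F_n)$ under the
marking. Then $w_n\cdot x_n\to c_t\neq0$ and so $v_n\cdot x_n\to0$. By
\eqref{eq:major} the $x_n$ are bounded, and we may take them all equal to one
vector $\alpha\ne0$. Now $v\cdot\alpha=0$, which by \eqref{eq:major} forces
$\alpha\cdot\alpha<0$. So $t=1$ and $\alpha\in R$. Finally,
$\Psi(v_n/\ell_\alpha(v_n))=\ell_\alpha(w_n)^{-1}*[F_n]\to\kappa$.
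\end{proof}

\subsection*{The image and the poles}
We draw three consequences.

\begin{corollary}\label{cor:image}
We have $U=V_\Hcal$, and $\Hcal=\{H_\alpha\}_{\alpha\in R}$ is a single
$\G$-orbit.
\end{corollary}
\begin{proof}
We have $U\subset V_\Hcal\subset V_+-\bigcup_{\alpha\in R} H_\alpha$. The last
set is connected, and $U$ is nonempty, open and, by the proposition, closed in
it. So the three sets are equal. In particular, every hyperelliptic hyperplane
is an $H_\alpha$.
\end{proof}

\begin{corollary}\label{cor:poles}
Distinct members of $\Hcal$ are disjoint in $V_+$. If $J$ is an invariant of
degree $3k$ and $f:=J\circ\Psi$, then $\ell_\alpha^{4k}f$ extends
holomorphically across $H_\alpha\cap V_+$ and takes there the constant value
$J(\kappa)$.
\end{corollary}
\begin{proof}
Let $v\in V_+$ lie on exactly $r\ge1$ hyperplanes
$H_{\alpha_1},\dots,H_{\alpha_r}$. By the proposition, every sequence in
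$U^\circ$ tending to $v$ has a subsequence along which
\begin{equation}\label{eq:lead}
\ell_{\alpha_j}^{4k}f\to J(\kappa)\quad\text{for some }j .
\end{equation}
Since $U^\circ$ is dense, this proves the second assertion at the points with
$r=1$.

Now choose $J$ with $k>0$ and $J(\kappa)\ne0$. By \eqref{eq:lead}, $1/f$ is
bounded, and hence holomorphic, near $v$. By the case $r=1$ it vanishes to
order $4k$ along each $H_{\alpha_j}$, and so it is divisible by
$\prod_j\ell_{\alpha_j}^{4k}$. If $r>1$, then every $\ell_{\alpha_j}^{4k}f$
tends to infinity at $v$, contrary to \eqref{eq:lead}.
\end{proof}

\begin{corollary}\label{cor:algebra}
The period map induces an isomorphism $A^\G_\Hcal\cong\CC[\Qcal]^{\SL(W)}$,
which takes $A_{4k}$ onto the invariants of degree $3k$.
\end{corollary}
\begin{proof}
Since $\mu_4\subset\G$, we have $A_d=0$ unless $4$ divides $d$. If
$f\in A_{4k}$, then $f\circ P$ is an invariant holomorphic function on
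$\Qcal^\s$, homogeneous of degree $3k$. It extends to $\Qcal$ by Hartogs'
theorem and is therefore a polynomial. By Corollaries \ref{cor:image} and
\ref{cor:poles}, $J\mapsto J\circ\Psi$ is an inverse.
\end{proof}

\section{The boundary of the moduli space}
Regard $\Lambda_-$ as a $\ZZ[i]$-module. An isotropic $e\in\Lambda_-$ which is
primitive over $\ZZ[i]$ determines an isotropic line $I=\CC(e+ie')$ in $V$.
Let $\Ical$ be the set of these lines; each comes from four vectors $e$, and
$\Ical\neq\emptyset$ by Lemma \ref{lemma:cycles}(i). Let $I^\Hcal$ be the
intersection of $I^\perp$ with all $H\in\Hcal$ that contain $I$. As the members
of $\Hcal$ are disjoint in $V_+$, Looijenga's extension of $V_\Hcal$ is
\[
V_\Hcal^*=V_\Hcal\sqcup\coprod_{I\in\Ical}V_\Hcal/I^\Hcal\sqcup
\coprod_{H\in\Hcal}V_\Hcal/H\sqcup\{\text{vertex}\},
\]
where $V_\Hcal/L$ stands for the image of $V_\Hcal$ in $V/L$. The space
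$\G\bs V_\Hcal^*$ is the cone over a topological quotient of the toroidal
compactification. We spell out this definition, which comes from \cite{looij1};
no theorem of that paper is used.

\subsection*{The arrangement near a cusp}
We first recall the toroidal compactification $Y$ of $\G\bs\PP(V_+)$
\cite{amrt}. The group $\G$ has finitely many orbits in $\Ical$. For $I$ and
$e$ as above, there are coordinates on $V$ such that $u_0(v)=v\cdot e$, the
line $I$ is the $u_6$-axis, and $h$ is a positive multiple of
$\im(u_6\bar u_0)-|u_1|^2-\dots-|u_5|^2$. So the ball is parametrized by
\[
v(z,\tau):=(1,z,\tau),\qquad z\in\CC^5,\quad\im\tau>|z|^2 .
\]
The stabilizer $\G_I$ multiplies $u_0$ by fourth roots of unity and acts on
$\CC^5$ as a crystallographic group. Its unipotent elements fix $u_0$,
translate $z$ by the vectors of a lattice $\Theta\subset\CC^5$, and add to
$\tau$ an affine function of $z$. We scale the coordinates so that those which
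fix $z$ are generated by $\tau\mapsto\tau+1$, and put $q:=e^{2\pi i\tau}$. Then
$Y$ is a compact normal analytic space with orbifold charts
\[
D_I:=\{(z,q):|q|<e^{-2\pi|z|^2}\}.
\]
Its boundary $q=0$ is the disjoint union of the $\G_I\bs\CC^5$, one for each
orbit in $\Ical$.

\begin{lemma}\label{lemma:cusp}
The closure $\Delta$ of the image of the arrangement in $D_I$ is a smooth
hypersurface. After a unitary change of $z$, it is given near $q=0$ by
$z_1\in\Pi_I$, where $\Pi_I\subset\CC$ is closed and discrete. If
$\Pi_I\ne\emptyset$, then $z_1(\Theta)$ is a lattice in $\CC$, and $\Theta$
meets the hyperplane $z_1=0$ in a cocompact lattice.
\end{lemma}
\begin{proof}
Let $v\in H_\alpha\cap V_+$. The Cauchy--Schwarz inequality for
\eqref{eq:major} shows that $(\alpha\cdot e)^2$ and $(\alpha\cdot e')^2$ are at
most $8|u_0(v)|^2/h(v)$. So these integers vanish when $\im\tau-|z|^2$ is
large, and then $H_\alpha\supset I$. The members of $\Hcal$ which contain $I$
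define a locally finite set of affine hyperplanes in $\CC^5$. These are
disjoint by Corollary \ref{cor:poles}, hence parallel. The same corollary gives
smoothness where $q\ne0$. Finally, $z_1(\Theta)$ preserves $\Pi_I$, so that it
is discrete if $\Pi_I\ne\emptyset$. It then has rank $2$, and the kernel of
$z_1$ on $\Theta$ has rank $8$.
\end{proof}

So $I^\Hcal$ is given by $u_0=0$ if $\Pi_I=\emptyset$, and by $u_0=u_1=0$
otherwise. We call the corresponding subsets of $\CC^5$ the \emph{slices}: all
of $\CC^5$ in the first case, and the hyperplanes $z_1=a$ with $a\notin\Pi_I$
in the second.

\subsection*{The topology of the extension}
On a small open subset of $D_I$, put $s:=v(z,\tau)$ if it misses $\Delta$, and
$s:=v(z,\tau)/\ell_\alpha(v(z,\tau))$ if it meets the branch of $\Delta$ given
by $H_\alpha$. These are the local frames of an orbifold line bundle on $Y$,
the tautological bundle twisted by the arrangement. Each $s(p)$ has a meaning
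in $\G\bs V_\Hcal^*$. On $\Delta$ it is the element of $V/H_\alpha$ with
$\ell_\alpha=1$, and at the other points with $q=0$ it is read modulo
$I^\Hcal$. Let $\LL$ be the total space of the dual bundle, with fiber
coordinate $\lambda$ defined by $s$. We get a surjection
\[
\pi:\LL\to\G\bs V_\Hcal^*,\qquad(\lambda,p)\mapsto\lambda^{-1}s(p),
\]
where the zero section goes to the vertex, and $\G\bs V_\Hcal^*$ carries the
quotient topology.

The map $\pi$ identifies an open-dense subset of $\LL$ with $\G\bs V_\Hcal$.
Its fibers are closed. Indeed, apart from points and the zero section, they are
given over $\Delta$ by fixing $\lambda^4$, and over the rest of $q=0$ by fixing
a $\G_I$-orbit in $V_\Hcal/I^\Hcal$; such an orbit is closed and discrete in
$V/I^\Hcal$ by Lemma \ref{lemma:cusp}.

The next lemma consists of Koecher's argument and an Eisenstein series.

\begin{lemma}\label{lemma:extend}
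Every $f\in A_d$ extends to a holomorphic function on $\LL$ which factors
through $\pi$. There is an $\Ecal\in A_{16}$ such that $\Ecal(v(z,\tau))$ takes
the value $4$ along $q=0$ in every $D_I$.
\end{lemma}
\begin{proof}
In a chart, $f$ is the function $\lambda^df(s(p))$. By Corollaries
\ref{cor:poles} and \ref{cor:algebra}, $f\circ s$ extends across
$\Delta\cap\{q\ne0\}$ with a constant value. For $z_1\notin\Pi_I$ and $q$ small,
write $f(v(z,\tau))=\sum_mf_m(z)q^m$. Since the unipotent elements of $\G_I$
preserve $f$ and $\im\tau-|z|^2$, the function $|f_m(z)|e^{-2\pi m|z|^2}$ is
$\Theta$-periodic. It is therefore bounded on each slice. By Liouville's
theorem, $f_m=0$ for $m<0$ and $f_0$ is constant on each slice. What remains is
$\Delta\cap\{q=0\}$, which has codimension $2$. This proves the first
assertion.

Put $\Ecal(v):=\sum_x(v\cdot x)^{-16}$, where $x$ runs over the primitive
isotropic vectors of the $\ZZ[i]$-module $\Lambda_-$. For these,
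$4|v\cdot x|^2=h(v)\|x\|_v^2$. As $\Lambda_-$ has rank $14<16$ over $\ZZ$, the
series converges absolutely and locally uniformly on $V_+$. At $v(z,\tau)$, the
four terms belonging to $I$ are equal to $1$. Distinct isotropic lines are not
perpendicular, and so for any other $x$ the function $v(z,\tau)\cdot x$ is
affine and nonconstant in $\tau$, with no zero in $\im\tau>|z|^2$. Its absolute
value therefore increases to infinity with $\im\tau$, and dominated convergence
gives the limit $4$.
\end{proof}

\subsection*{Comparison with the GIT quotient}
We can now prove the theorem of \cite{looij}.

\begin{theorem}\label{thm:main}
The period map is an isomorphism $\SL(W)\bs\Qcal^\s\to\G\bs V_\Hcal$. It
induces an isomorphism of $\CC$-algebras
\[
A^\G_\Hcal\xrightarrow{\ \cong\ }\CC[\Qcal]^{\SL(W)},
\]
which triples degrees when the target is graded by the action of the scalars of
$W$, and it extends to an isomorphism $\SL(W)\bs\bs\Qcal\cong\G\bs V_\Hcal^*$.
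The boundary of $\G\bs\PP(V_\Hcal^*)$ consists of a point $\infty_h$, coming
from $\Hcal$, and a curve $C_h$, coming from $\Ical$. The point corresponds to
the double conic $K_1$, and the curve to the quartics $K_t$ with
$t\in\CC-\{1\}$.
\end{theorem}
\begin{proof}
The first two assertions are Proposition \ref{prop:torelli} and Corollaries
\ref{cor:image} and \ref{cor:algebra}; note that an invariant of degree $3k$
has weight $12k$ for the scalars of $W$. In particular $X=\spec A^\G_\Hcal$. So
by Lemma \ref{lemma:extend}, $P^{-1}$ extends to a holomorphic map
$\Phi:\LL\to X$ which factors through $\pi$.

Fix $f\in A_d$, $d>0$, which corresponds to an invariant with $J(\kappa)=1$.
Over $\Delta$ we have $f=\lambda^d$. Over the rest of $q=0$ we have, in the
frame $v(z,\tau)$,
\[
\Ecal=4\lambda^{16},\qquad f=\lambda^df_0 .
\]
If $\Pi_I\ne\emptyset$, then $f_0$ is an elliptic function of $z_1$ with poles
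of order exactly $d$ at $\Pi_I$, so that it takes each value finitely often
modulo $z_1(\Theta)$. These formulas show that every fiber of $\Phi$ is a
finite union of fibers of $\pi$, and that only the zero section maps to the
origin of $X$. The latter means that for homogeneous generators $g_j\in A_{d_j}$
of $A^\G_\Hcal$, the function $\max_j|g_j|^{1/d_j}$ is a continuous norm on
$\LL$. As $Y$ is compact, $\Phi$ is proper.

Since $\Phi$ maps the open-dense subset $\G\bs V_\Hcal$ isomorphically onto
$X^\s$, it is a proper modification of the normal space $X$. By Zariski's main
theorem, it is surjective with connected fibers. The fibers of $\pi$ being
closed, it follows that $\Phi$ and $\pi$ have the same fibers. A proper
surjection is a quotient map, and so $\Phi$ induces a $\CC^\times$-equivariant
homeomorphism $\G\bs V_\Hcal^*\to\spec A^\G_\Hcal=X$. This is the asserted
isomorphism: by normality, the holomorphic functions on $X$ correspond to the
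continuous functions that are holomorphic on the open stratum.

Now projectivize. The single orbit $\Hcal$ gives one point $\infty_h$, and this
goes to the double conic by Corollary \ref{cor:poles}. Hence the strata coming
from $\Ical$ make up the image of the family $(K_t)_{t\ne1}$, which is
connected. They are finite in number, disjoint, and closed in the complement of
$\infty_h$, so that there is just one. It accumulates at $\infty_h$ and so is
not a point. It is therefore the curve $C_h=\G_I\bs(\CC-\Pi_I)$.
\end{proof}

\begin{remark}\label{rem:mu4}
In \cite{looij} the theorem is stated with $\mu_4\times\SL(W)$ in place of
$\SL(W)$, with $\mu_4$ acting by scalars. If these are the scalars of $W$,
which are also the ones used to measure degrees in the proof given there, then
$\mu_4$ acts trivially on $\Qcal$ and the statement is Theorem \ref{thm:main}.
If instead $\mu_4$ multiplies the forms, a correction is needed. We have
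$P(iF)=\zeta P(F)$ for a primitive $16$th root of unity $\zeta$, whereas the
only scalars in $\G$ are the units of $\ZZ[i]$. So $P$ is not invariant under
that action, and $\G$ must be replaced by $\mu_{16}\G$. The statement so
corrected follows from Theorem \ref{thm:main} on dividing both sides by
$\mu_{16}\subset\CC^\times$.
\end{remark}

\end{document}
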